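\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,url,enumitem}
\usepackage[hmargin=1.1in,vmargin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\setlist{noitemsep}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RG}{\mathcal{R}_G}

\title{$\R(K_6-e,K_5-P_3)=30$ and $\R(K_7-e,K_4)\le 48$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
James, Kahan, and Rauer proved that $\R(K_6-e,K_4)=30$.
We show that the value is still 30 when both graphs are enlarged: $K_4$ becomes $K_5-P_3$, and $K_6-e$ receives a seventh vertex of degree three.
The first enlargement is the best possible on five vertices.
We also improve the upper bounds for the next two numbers of the family, to $\R(K_7-e,K_4)\le 48$ and $\R(K_8-e,K_4)\le 68$.
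The proofs use earlier enumerations of Ramsey graphs, but no new computer search.
\end{abstract}

\section{Introduction}

However the edges of a large complete graph are colored red and blue, one of the two colors contains a prescribed pattern.
The \emph{Ramsey number} $\R(G_1,G_2)$ is the least $n$ for which a red $G_1$ or a blue $G_2$ is unavoidable in $K_n$.
Few of these numbers are known when both graphs are close to complete.
Radziszowski's survey \cite{Survey} keeps track of the known values and bounds.

Write $J_k=K_k-e$ for the complete graph on $k$ vertices with one edge deleted.
James, Kahan, and Rauer \cite{JKR} proved that $\R(J_6,K_4)=30$, matching a lower bound of Boza \cite{Boza}.
They named $\R(K_5,J_5)$ and $\R(K_4,J_7)$ among the next targets.
Angeltveit \cite{Ang} has since shown that $\R(K_5,J_5)=30$.

Our first result is that 30 vertices force more than a $J_6$ or a $K_4$.
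The graph $K_5-P_3$ consists of a $K_4$ and a fifth vertex that is joined to two of its vertices.
Let $J_6^+$ be obtained from $J_6$ by joining a seventh vertex to one endpoint of the missing edge and to two of the four vertices of degree five.

\begin{theorem}\label{th:ext}
$\R(J_6^+,K_5-P_3)=30$.
\end{theorem}

It follows that $\R(G_1,G_2)=30$ whenever $J_6\subseteq G_1\subseteq J_6^+$ and $K_4\subseteq G_2\subseteq K_5-P_3$.
Adding an edge to $K_5-P_3$ gives $J_5$, and Goedgebeur and Van Overberghe \cite{GVO} proved that $\R(J_6,J_5)=37$.
Thus, a five-vertex graph $G\supseteq K_4$ satisfies $\R(J_6,G)=30$ if and only if $G\subseteq K_5-P_3$.

Statements of this kind for two complete graphs go back to Burr, Erd\H{o}s, Faudree, and Schelp \cite{BEFS}.
Calvert, Schuster, and Radziszowski \cite{CSR} strengthened $\R(K_5,K_4)=25$ to $\R(K_5,K_5-P_3)=25$ with the help of a computer.
We use the idea of counting the edges that leave a monochromatic clique, as in \cite{BEFS,CMR,SWR}.

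Our second result concerns the next two numbers of the family.
The best bounds that we know of are $37\le \R(J_7,K_4)\le 49$, due to Exoo and to Lidick\'y and Pfender (see \cite{LP}), and $52\le \R(J_8,K_4)\le 71$ (see \cite{GVO,Survey}).

\begin{theorem}\label{th:next}
{\rm (a)} $\R(J_7,K_4)\le 48$. \qquad {\rm (b)} $\R(J_8,K_4)\le 68$.
\end{theorem}

The proof uses subgraph counting identities in the tradition of Goodman \cite{Goodman} and of McKay and Radziszowski \cite{MR97}.
In part (a), our count cannot handle vertices of degree 20.
We exclude these by a weighted count of feasible cones, a notion from \cite{MR95}.

We do not determine $\R(J_7,K_4)$.
On 47 vertices our inequalities leave room for a graph with degrees 18 and 19.
We also do not know whether an edge can be added to $J_6^+$ in Theorem \ref{th:ext}.

Sections \ref{sec:ext} and \ref{sec:next} derive the two theorems from several lemmas, which are proved in Sections \ref{sec:aux}--\ref{sec:edges}.

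\parag{Notation.}
We replace the two colors by edges and non-edges.
Let $\RG(G_1,G_2)$ be the set of graphs that contain no $G_1$ and whose complement contains no $G_2$, up to isomorphism.
Let $\RG(G_1,G_2,n)$ consist of those with $n$ vertices.
A set of vertices is \emph{sparse} if it spans at most one edge.
The complement of a graph contains $J_k$ exactly when the graph has a sparse $k$-set.
A \emph{paw} is a triangle with a pendant edge.

For a graph $F$, we write $|F|$, $e(F)$, and $t(F)$ for the numbers of vertices, edges, and triangles.
We write $s(F)$ for the sum of the squares of the degrees.
For a vertex $v$, the subgraph $N(v)$ is induced by the neighbors of $v$, and $M(v)$ is induced by the other vertices except $v$.
We set $M(u,v)=M(u)\cap M(v)$.
If $F\in\RG(K_4,J_k)$, then $N(v)\in\RG(K_3,J_k)$ and $M(v)\in\RG(K_4,J_{k-1})$.
A graph in $\RG(K_3,J_k)$ has maximum degree at most $k-1$, since its neighborhoods are independent.

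\parag{Results that we rely on.}
\begin{itemize}[topsep=2pt,itemsep=2pt]
\item[(R1)] For $k=3,\ldots,8$, the values of $\R(K_3,J_k)$ are $5,7,11,17,21,25$ (see \cite[Table 1]{GR}).
For $k=4,5,6$, the values of $\R(K_4,J_k)$ are $11,19,30$ (see \cite{ChH,EHM,JKR}).
\item[(R2)] Every graph in $\RG(K_3,J_6,16)$ has at least 40 edges.
Every graph in $\RG(K_3,J_7,18)$ has at most 53 edges.
Each of $\RG(K_3,J_7,19)$ and $\RG(K_3,J_7,20)$ consists of a single graph.
See \cite[Table 2 and Appendix 1]{GR}.
\item[(R3)] For $c=13,\ldots,18$, a graph in $\RG(K_4,J_5,c)$ has at least $30,35,42,48,61,72$ edges, respectively \cite[Table 1]{Ang}.
\item[(R4)] Let $i\in\{17,18\}$. In a graph from $\RG(K_4,J_6)$, any two vertices $a,b$ with $|M(a)|=|M(b)|=i$ are adjacent.
\end{itemize}
Statement (R4) is the outcome of the cases $i=17$ and $i=18$ in \cite[Section 2]{JKR}, read in the complement.
The gluing computations in those cases have no solutions, and they do not involve the order of the whole graph.
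We use (R4) only for Theorem \ref{th:next}(b).

\section{Proof of Theorem \ref{th:ext}}\label{sec:ext}

The lower bound follows from $\R(J_6,K_4)=30$.
For the upper bound we need two lemmas, both proved in Section \ref{sec:aux}.

\begin{lemma}\label{le:sparse}
Every graph with 30 vertices and no $K_5-P_3$ has a sparse $6$-set.
\end{lemma}

\begin{lemma}\label{le:paw}
Let $H$ be a graph with at least 16 vertices and no paw, whose complement has no $J_6^+$.
Then $H$ has exactly 16 vertices, is triangle-free, and is $5$-regular.
\end{lemma}

Consider a sparse $6$-set $X$ in a graph whose complement has no $J_6^+$, and a vertex $w\notin X$.
The definition of $J_6^+$ gives the following two rules.
\begin{itemize}[topsep=2pt]
\item[(S1)] If $X$ is independent, then $w$ has at least four neighbors in $X$.
\item[(S2)] If $X$ spans an edge $xy$, then $w$ is adjacent to both $x$ and $y$, or has at least three neighbors in $X\setminus\{x,y\}$.
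\end{itemize}

Suppose that $F\in\RG(K_5-P_3,J_6^+,30)$.
A paw in $N(v)$ would form a $K_5-P_3$ with $v$.
By Lemma \ref{le:paw}, all degrees in $F$ are at most 16, and the neighborhood of a vertex of degree 16 is triangle-free and $5$-regular.

\parag{Sparse sets with an edge.}
Suppose that a sparse $6$-set consists of an edge $xy$ and a set $C$ of four more vertices.
Split the remaining 24 vertices into the set $Z$ of common neighbors of $x$ and $y$ and the set $P$ of all others.

If $Z$ spans an edge, then $|Z|=2$, since a third vertex would complete a $K_5-P_3$.
Otherwise $Z$ is independent, so $|Z|\le 6$.

By (S2), each vertex of $P$ is adjacent to all but at most one vertex of $C$.
Suppose that $P$ contains a triangle.
Some vertex of $C$ is adjacent to the whole triangle.
The other three vertices of $C$ send at least six edges to the triangle, so one of them sends at least two.
This is a $K_5-P_3$.
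Hence $P$ is triangle-free, and $|P|\le 16$ by Lemma \ref{le:paw}.

We obtain the contradiction $24=|Z|+|P|\le 22$.
Thus, every sparse $6$-set of $F$ is independent.

\parag{Independent sets.}
By Lemma \ref{le:sparse}, there is an independent set $I=\{c_1,\ldots,c_6\}$.
By (S1), at least $24\cdot 4=96$ edges leave $I$, and by the degree bound at most $6\cdot 16=96$ do.
Therefore every vertex outside $I$ has exactly four neighbors in $I$, and every $c_j$ has degree 16.
The same reasoning shows that every vertex of every sparse $6$-set has degree 16.

Consider any $u\notin I$, and label $I$ so that $u$ is adjacent to $c_3,\ldots,c_6$.
Let $D$ be the set of neighbors of $u$ outside $I$.
For $w\in D$, let $k(w)\ge 2$ be the number of neighbors of $w$ among $c_3,\ldots,c_6$.
For $3\le j\le 6$, the vertex $u$ has exactly five neighbors in the $5$-regular graph $N(c_j)$.
Hence
\[ \sum_{w\in D}k(w)=20. \]
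This gives $|D|\le 10$ and $\deg u\le 14$.
Since $u$ was arbitrary, \emph{$I$ is the only sparse $6$-set of $F$}.

The 16 vertex neighborhoods inside $N(c_1)$ are independent $5$-sets that avoid $u$.
None of them forms a sparse set with $u$, so $u$ has at least two neighbors in each.
Every vertex of $N(c_1)$ lies in five of these sets, so $u$ has at least $\lceil 32/5\rceil=7$ neighbors in $N(c_1)$.
The same holds for $N(c_2)$.
As each $w\in D$ has $4-k(w)$ neighbors in $\{c_1,c_2\}$, we get $4|D|-20\ge 14$.
Thus $|D|\in\{9,10\}$.

Two vertices of $D$ with a common neighbor $c_j$, where $j\ge 3$, are not adjacent.
Otherwise they would form a triangle with $u$ in $N(c_j)$.
For $j\ge 3$, set $D_j=D\setminus N(c_j)$, so that $|D_j|=|D|-5$.
Every vertex of $D_j$ is adjacent to at least two of the three vertices in $\{c_3,\ldots,c_6\}\setminus\{c_j\}$.
Hence $D_j$ is independent.

If $|D|=10$, then $D_3\cup\{c_3\}$ is a second sparse $6$-set.
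If $|D|=9$, then some $w\in D$ has $k(w)\ge 3$.
This vertex shares a neighbor among $c_3,\ldots,c_6$ with every other vertex of $D$, so it has no neighbors in $D$.
Choose $j\ge 3$ with $c_j$ adjacent to $w$.
Then $D_j\cup\{c_j,w\}$ is a second sparse $6$-set.
Both cases are contradictory, which proves Theorem \ref{th:ext}. \qed

\section{Proof of Theorem \ref{th:next}}\label{sec:next}

Let $F$ be a graph with $n$ vertices and let $\beta$ be a real number.
For a vertex $v$, write $d=\deg v$ and $m=|M(v)|=n-1-d$.
For $u\in M(v)$, let $k_u$ be the degree of $u$ in $M(v)$, so that $|M(u,v)|=m-1-k_u$.
Define
\begin{align}
\Phi(v)&=\sum_{u\in M(v)}\Big(e(M(u,v))+k_u\big(k_u+\beta-\tfrac m2\big)\Big),\label{eq:Phi}\\
\Psi(v)&=(n-3d+2\beta)\,e(N(v))+\tfrac32\,s(N(v))+\beta d(n-2d).\label{eq:Psi}
\end{align}
The following lemmas are proved in Sections \ref{sec:identity}, \ref{sec:twenty}, and \ref{sec:edges}, respectively.

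\begin{lemma}\label{le:identity}
If $F$ has no $K_4$, then $\sum_v\Phi(v)=\sum_v\Psi(v)$.
\end{lemma}

\begin{lemma}\label{le:twenty}
{\rm (i)} The graph in $\RG(K_3,J_7,19)$ has 13 vertices of degree six and six vertices of degree five.

\noindent{\rm (ii)} If $v$ is a vertex of degree 20 in a graph from $\RG(K_4,J_7)$, then $|M(v)|\le 26$.
\end{lemma}

\begin{lemma}\label{le:edges}
A graph in $\RG(K_4,J_6,c)$ has at least $(c(c-17)-9)/2$ edges.
When $c=27$, it has at least 132 edges.
\end{lemma}

In both parts of the theorem, we contradict Lemma \ref{le:identity} by showing that $\Phi(v)>\Psi(v)$ for every vertex $v$.

\parag{Part (a).}
Suppose that $F\in\RG(K_4,J_7,48)$, and take $\beta=9/2$.
By (R1), every vertex satisfies $d\le 20$ and $m\le 29$.
Lemma \ref{le:twenty}(ii) rules out $d=20$, so $(d,m)$ is $(18,29)$ or $(19,28)$.

For $u\in M(v)$ we have $M(u,v)\in\RG(K_4,J_5)$, so $k_u\ge m-19$.
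Using (R3) for $k_u\le 14$ and $e(M(u,v))\ge 0$ for larger $k_u$, we get the following lower bounds for the summand in \eqref{eq:Phi}.
\begin{center}
\begin{tabular}{||c|ccccccc||}
\hline
$k_u$ & 9 & 10 & 11 & 12 & 13 & 14 & $\ge 15$\\ \hline\hline
$m=29$ & -- & 72 & 72 & 72 & 81 & 91 & 75\\ \hline
$m=28$ & 67.5 & 66 & 64.5 & 72 & 80.5 & 93 & 82.5\\ \hline
\end{tabular}
\end{center}

If $d=18$, then $e(N(v))\le 53$ by (R2).
The degrees in $N(v)$ are at most six, so $s(N(v))\le 6\cdot 106=636$.
Therefore
\[ \Psi(v)\le 3\cdot 53+\tfrac32\cdot 636+972=2085<2088=29\cdot 72\le\Phi(v). \]

If $d=19$, then the coefficient of $e(N(v))$ in \eqref{eq:Psi} is zero.
By Lemma \ref{le:twenty}(i), $s(N(v))=13\cdot 36+6\cdot 25=618$.
Therefore
\[ \Psi(v)=\tfrac32\cdot 618+855=1782<1806=28\cdot 64.5\le\Phi(v). \]
This proves part (a).

\parag{Part (b).}
Suppose that $F\in\RG(K_4,J_8,68)$, and take $\beta=19/2$.
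By (R1) and part (a), we have $20\le d\le 24$.
The degrees in $N(v)$ are at most seven, so $e(N(v))\le 7d/2$ and $s(N(v))\le 49d$.
The coefficient $87-3d$ of $e(N(v))$ in \eqref{eq:Psi} is positive, and hence
\[ \Psi(v)\le d\,(1024-29.5\,d). \]

Now $M(u,v)\in\RG(K_4,J_6)$.
By Lemma \ref{le:edges}, a summand of \eqref{eq:Phi} with $k_u=k$ is at least
\[ \varphi_m(k)=\frac{3k^2-(3m-38)k+(m-1)(m-18)-9}{2}. \]
For $m=44,45,46,47$, the minimum of this convex function over the integers is attained at $k=16,16,17,17$, respectively.
For $m=43$, the values at $k=14,15,16$ are $177.5$, $175.5$, $176.5$.
When $m=43$ and $k=15$ we have $|M(u,v)|=27$, and the second part of Lemma \ref{le:edges} raises the bound from $175.5$ to $177$.
We arrive at the following table.
\begin{center}
\begin{tabular}{||c|ccccc||}
\hline
$(d,m)$ & $(24,43)$ & $(23,44)$ & $(22,45)$ & $(21,46)$ & $(20,47)$\\ \hline\hline
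each summand is at least & 176.5 & 186.5 & 197.5 & 209 & 220.5\\ \hline
$\Phi(v)$ is at least & 7589.5 & 8206 & 8887.5 & 9614 & 10363.5\\ \hline
$\Psi(v)$ is at most & 7584 & 7946.5 & 8250 & 8494.5 & 8680\\ \hline
\end{tabular}
\end{center}
In every column $\Phi(v)>\Psi(v)$, which proves part (b). \qed

\section{Two Auxiliary Ramsey Problems}\label{sec:aux}

This section proves the lemmas of Section \ref{sec:ext}.
The intermediate bounds concern graphs with at most five vertices and are not new (see \cite{Survey}).
We include the short arguments for them.

\begin{proof}[Proof of Lemma \ref{le:sparse}]
Let $h_j$ be the largest order of a graph in $\RG(K_5-P_3,J_j)$.
We must show that $h_6\le 29$.
A graph with no sparse $3$-set is the complement of a matching.
If it has seven or more vertices then it contains $K_5-P_3$, so $h_3\le 6$.

Consider $F\in\RG(K_5-P_3,J_j,n)$.
If $F$ has no $K_4$, then $n<\R(K_4,J_j)$.
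Otherwise, let $Q=\{q_1,\ldots,q_4\}$ be a clique.
Each vertex outside $Q$ has at most one neighbor in $Q$, and $M(q_i)$ has no sparse $(j-1)$-set.
Hence
\begin{equation}\label{eq:clique}
3(n-4)\le\sum_{i=1}^4|M(q_i)|\le 4h_{j-1}.
\end{equation}

For $j=4$, this gives $n\le 12$.
If $n=12$, then equality holds throughout \eqref{eq:clique}, so the eight vertices outside $Q$ split into four pairs, one attached to each $q_i$.
The four vertices attached to $q_3$ or $q_4$ are adjacent to neither $q_1$ nor $q_2$.
They form a clique, since there is no sparse $4$-set.
Together with $q_3$ they form a $K_5-P_3$, a contradiction.
Thus $h_4\le 11$.

For $j=5$, inequality \eqref{eq:clique} gives $n\le 18$, so $h_5\le 18$ by (R1).
For $j=6$ it gives $n\le 28$, so $h_6\le 29$ by (R1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:paw}]
In a graph with no paw, every triangle is a connected component.
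Let $f_j$ be the largest order of a graph with no paw and no sparse $j$-set.
Deleting a triangle from such a graph leaves no sparse $(j-1)$-set, so
\[ f_j\le\max\{\R(K_3,J_j)-1,\ f_{j-1}+3\}. \]
Starting from $f_2=1$, we get $f_3\le 4$, $f_4\le 7$, and $f_5\le 10$.

Suppose that $H$ has a triangle.
There are at least 13 other vertices, and they contain a sparse $5$-set.
Adding two vertices of the triangle gives a $7$-set that spans at most two edges, and these are disjoint.
The complement of $H$ then contains $J_6^+$.
Hence $H$ is triangle-free.

Suppose that $H$ has a sparse $6$-set $X$.
No vertex is adjacent to both ends of an edge, so (S1) and (S2) show that any two vertices outside $X$ have a common neighbor in $X$.
These vertices thus form an independent set of size at least ten, and again the complement contains $J_6^+$.

We conclude that $H\in\RG(K_3,J_6)$, so $|H|=16$ by (R1).
The maximum degree is at most five and $e(H)\ge 40$ by (R2), so $H$ is $5$-regular.
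\end{proof}

\section{The Counting Identity}\label{sec:identity}

Lemma \ref{le:identity} combines two identities of the type studied in \cite{MR97}.

\begin{proof}[Proof of Lemma \ref{le:identity}]
Write $d_x$ for the degree of $x$, and $\lambda_{xy}$ for the number of triangles on an edge $xy$.
The edge $xy$ lies in $M(v)$ for exactly $n-d_x-d_y+\lambda_{xy}$ vertices $v$.
Summing over the edges gives
\begin{equation}\label{eq:edge}
\sum_v e(M(v))=\sum_v d_v\Big(\frac n2-d_v\Big)+3t(F)=\sum_v\Big(d_v\Big(\frac n2-d_v\Big)+e(N(v))\Big).
\end{equation}

Since there is no $K_4$, a triangle $xyz$ lies in $M(v)$ for exactly
\[ n-d_x-d_y-d_z+\lambda_{xy}+\lambda_{xz}+\lambda_{yz} \]
vertices $v$.
A vertex $x$ lies in $e(N(x))$ triangles, and $\lambda_{xy}$ is the degree of $y$ in $N(x)$.
Summing over the triangles gives
\begin{equation}\label{eq:triangle}
\sum_v t(M(v))=\sum_v\Big(\Big(\frac n3-d_v\Big)e(N(v))+\frac12\,s(N(v))\Big).
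\end{equation}

Applying the first equality of \eqref{eq:edge} to the graph $M(v)$ shows that
\[ \Phi(v)=3t(M(v))+2\beta\,e(M(v)). \]
The lemma follows by adding three times \eqref{eq:triangle} to $2\beta$ times \eqref{eq:edge}.
\end{proof}

\section{Vertices of Degree 20}\label{sec:twenty}

In this section we prove Lemma \ref{le:twenty}.
We first need an explicit description of the graph in $\RG(K_3,J_7,20)$.

\parag{The critical graph.}
Write $[5]=\{1,\ldots,5\}$.
Let $\Gamma$ have vertex set $\mathbb{Z}_4\times[5]$, where $(j,a)$ is said to be in \emph{layer} $j$ and \emph{column} $a$.
The graph has 20 \emph{short} edges, joining $(j,a)$ to $(j+1,a)$.
It has 40 \emph{long} edges, joining $(j,a)$ to $(j+2,b)$ for $b\ne a$.
Rotations and reflections of the layers and permutations of the columns are automorphisms.
The graph is $6$-regular and its neighborhoods are independent.

We check that $\Gamma$ has no sparse $7$-set.
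An independent set inside two consecutive layers has at most one vertex in each column.
Thus an independent $6$-set meets two opposite layers, say 0 and 2, and it meets them in exactly a pair $(0,a),(2,a)$.
Its other four vertices avoid column $a$, and they are all in layer 1 or all in layer 3.
Hence every independent $6$-set is the neighborhood of a vertex.
Any two non-adjacent vertices of $\Gamma$ have at least two common neighbors.
So every vertex outside an independent $6$-set has at least two neighbors in it, and there is no sparse $7$-set.

By (R2), $\Gamma$ is the only graph in $\RG(K_3,J_7,20)$, and deleting a vertex from it gives the only graph in $\RG(K_3,J_7,19)$.
This proves Lemma \ref{le:twenty}(i).

\parag{Cones.}
Let $v$ have degree 20 in a graph from $\RG(K_4,J_7)$, and identify $N(v)$ with $\Gamma$.
The \emph{cone} of $u\in M(v)$ is the set $C$ of neighbors of $u$ in $\Gamma$.
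Let $C_j\subseteq[5]$ be the set of columns $a$ with $(j,a)\in C$.

The vertex $u$ has at least two neighbors in the neighborhood of $(j+2,a)$ in $\Gamma$, which is the independent $6$-set
\[ \{(j-1,a),(j+1,a)\}\cup\{(j,b):b\ne a\}. \]
Letting $a$ vary gives the first three of the following rules.
\begin{itemize}[topsep=2pt]
\item[(C0)] If $C_j=\emptyset$, then $C_{j-1}=C_{j+1}=[5]$.
\item[(C1)] If $|C_j|=1$, then $C_j\subseteq C_{j-1}\cap C_{j+1}$ and $C_{j-1}\cup C_{j+1}=[5]$.
\item[(C2)] If $|C_j|=2$, then $C_j\subseteq C_{j-1}\cup C_{j+1}$.
\item[(C3)] If $C_j\cap C_{j+1}=\emptyset$, then $C_j\cup C_{j+1}=[5]$.
\end{itemize}
For (C3), suppose that $C_j$ and $C_{j+1}$ are disjoint and that neither contains $a$.
For each $b\ne a$, pick one of $(j,b),(j+1,b)$ that is not in $C$.
These four vertices form a sparse $7$-set with $(j,a)$, $(j+1,a)$, and $u$.

The numbers of short and long edges inside $C$ are
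\[ \rho=\sum_{j\in\mathbb{Z}_4}|C_j\cap C_{j+1}|,\qquad
\kappa=|C_0||C_2|-|C_0\cap C_2|+|C_1||C_3|-|C_1\cap C_3|. \]

\parag{The case analysis.}
We claim that every cone satisfies
\begin{equation}\label{eq:weight}
2\rho+\kappa\ge 15.
\end{equation}

If some $C_j$ is empty, then $\kappa\ge 20$ by (C0).

Next, suppose that no $C_j$ is empty and that one of them, say $C_2$, has size one.
By (C1), we have $C_1\cup C_3=[5]$ and $r=|C_1\cap C_3|\ge 1$.
The vertex of $C$ in layer 2 lies on two short edges of $C$.
Each vertex of $C$ in layer 0 lies on at least one, and on two if $|C_0|=1$.
Hence $\rho\ge 4$.
If $|C_1|,|C_3|\ge 2$, then
\[ |C_1||C_3|\ge 2(|C_1|+|C_3|)-4=6+2r, \]
so $\kappa\ge 6+r\ge 7$ and \eqref{eq:weight} holds.
Otherwise, say $|C_1|=1$.
Then $C_3=[5]$, and (C1) for $j=1$ gives $|C_0|\ge 4$.
So $\rho\ge 6$ and $\kappa\ge 4$, and \eqref{eq:weight} holds again.

Finally, suppose that $|C_j|\ge 2$ for all $j$.
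We first show that $\rho\ge 4$.
This is clear when all four sets $C_j\cap C_{j+1}$ are nonempty.
Otherwise, by (C3) and symmetry, we may assume that $C_0$ and $C_1$ partition $[5]$ and that $|C_0|=2$.
By (C2), we have $C_0\subseteq C_3$ and thus $C_1\cup C_3=[5]$.
This gives $\rho\ge |C_0|+|C_2|\ge 4$.

Call a pair $\{C_j,C_{j+2}\}$ \emph{small} if one of its two sets has size two.
A pair that is not small contributes at least six to $\kappa$.
Let $\sigma$ be the sum of $|C_j\cap C_{j+2}|$ over the small pairs.
By (C2), a column that is counted once in $\sigma$ contains a path of two short edges of $C$.
A column that is counted twice contains four short edges of $C$.
Hence $\sigma\le\rho/2$.

If some $C_j$ has size at least three, then $\kappa\ge 10-\sigma$, so $2\rho+\kappa\ge 10+\frac32\rho\ge 16$.
If all four sets have size two, then $\kappa=8-\sigma$, so $2\rho+\kappa\ge 8+\frac32\rho$.
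This proves \eqref{eq:weight} unless $\rho=4$.
In that case, (C2) shows that the four short edges cover all eight vertices of $C$, so they form a matching.
Then $\sigma=0$ and $2\rho+\kappa=16$.
The claim follows.

\parag{Counting the cones.}
The common neighbors of two adjacent vertices form an independent set, so there are at most six of them.
For an edge of $\Gamma$, one of the common neighbors is $v$.
Thus each edge of $\Gamma$ lies in the cones of at most five vertices of $M(v)$.
Summing \eqref{eq:weight} over $M(v)$ gives
\[ 15\,|M(v)|\le 5\,(2\cdot 20+40)=400. \]
Hence $|M(v)|\le 26$, which proves Lemma \ref{le:twenty}(ii). \qed

\section{Edge Counts}\label{sec:edges}

\begin{proof}[Proof of Lemma \ref{le:edges}]
Consider $H\in\RG(K_4,J_6,c)$.
By (R1), every vertex $u$ has $|M(u)|\le 18$, that is, $\deg u\ge c-19$.
By (R4), the vertices of degree $c-19$ form a clique, and so do the vertices of degree $c-18$.
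Each of these cliques has at most three vertices.
Therefore $2e(H)\ge c(c-17)-3\cdot 2-3\cdot 1$, which is the first assertion.

Now let $c=27$, so that $2e(H)\ge 261$, and suppose that $e(H)=131$.
A degree sum of 262 requires three vertices of degree eight, and allows at most one vertex of degree larger than ten.
Let $u,u',u''$ be the vertices of degree eight, which form a triangle.
Since there is no $K_4$, the vertex $u$ is adjacent to at most two vertices of degree nine.
So the degrees of its neighbors sum to at least $8+8+9+9+4\cdot 10=74$.
By (R3),
\[ 72\le e(M(u))=131-\sum_{y\in N(u)}\deg y+e(N(u))\le 57+e(N(u)). \]

Thus $N(u)$ is a triangle-free graph with eight vertices and at least 15 edges.
The only such graphs are $K_{3,5}$, $K_{4,4}$, and $K_{4,4}-e$.
In each of them, the side that contains $u'$ has at least two other vertices.
Every such vertex $a$ has at least three common neighbors with $u'$ inside $N(u)$, and at least four when $u$ is included.
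Since $M(u',a)\in\RG(K_4,J_4)$, we get from (R1) that
\[ 10\ge |M(u',a)|\ge 25-8-\deg a+4. \]
Hence $\deg a\ge 11$ for at least two vertices $a$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} V.~Angeltveit, An exact value for the Ramsey number $R(K_5,K_5-e)$, arXiv:2602.11459 (2026).

\bibitem{Boza} L.~Boza, Sobre el n\'umero de Ramsey $R(K_4,K_6-e)$, \emph{VIII Encuentro Andaluz de Matem\'atica Discreta}, 2013.

\bibitem{BEFS} S.~A.~Burr, P.~Erd\H{o}s, R.~J.~Faudree, and R.~H.~Schelp, On the difference between consecutive Ramsey numbers, \emph{Utilitas Math.} {\bf 35} (1989), 115--118.

\bibitem{CSR} J.~A.~Calvert, M.~J.~Schuster, and S.~P.~Radziszowski, Computing the Ramsey number $R(K_5-P_3,K_5)$, arXiv:1203.6536 (2012).

\bibitem{CMR} J.~Chappelon, L.~P.~Montejano, and J.~Ram\'irez Alfons\'in, On Ramsey numbers of complete graphs with dropped stars, arXiv:1310.3786 (2013).

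\bibitem{ChH} V.~Chv\'atal and F.~Harary, Generalized Ramsey theory for graphs, III. Small off-diagonal numbers, \emph{Pacific J. Math.} {\bf 41} (1972), 335--345.

\bibitem{EHM} G.~Exoo, H.~Harborth, and I.~Mengersen, The Ramsey number of $K_4$ versus $K_5-e$, \emph{Ars Combin.} {\bf 25A} (1988), 277--286.

\bibitem{GR} J.~Goedgebeur and S.~P.~Radziszowski, The Ramsey number $R(3,K_{10}-e)$ and computational bounds for $R(3,G)$, \emph{Electron. J. Combin.} {\bf 20}(4) (2013); arXiv:1309.0038.

\bibitem{GVO} J.~Goedgebeur and S.~Van Overberghe, New bounds for Ramsey numbers $R(K_k-e,K_l-e)$, \emph{Discrete Appl. Math.} {\bf 307} (2022); arXiv:2107.04460.

\bibitem{Goodman} A.~W.~Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} {\bf 66} (1959), 778--783.

\bibitem{JKR} D.~James, E.~Kahan, and E.~Rauer, $R(K_6-e,K_4)=30$, \emph{Graphs Combin.} (2025), \url{https://doi.org/10.1007/s00373-025-02896-8}; arXiv:2402.02590.

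\bibitem{LP} B.~Lidick\'y and F.~Pfender, Semidefinite programming and Ramsey numbers, \emph{SIAM J. Discrete Math.} {\bf 35} (2021); arXiv:1704.03592.

\bibitem{MR95} B.~D.~McKay and S.~P.~Radziszowski, $R(4,5)=25$, \emph{J. Graph Theory} {\bf 19} (1995), 309--322.

\bibitem{MR97} B.~D.~McKay and S.~P.~Radziszowski, Subgraph counting identities and Ramsey numbers, \emph{J. Combin. Theory Ser. B} {\bf 69} (1997), 193--209.

\bibitem{Survey} S.~P.~Radziszowski, Small Ramsey numbers, \emph{Electron. J. Combin.}, Dynamic Survey DS1.

\bibitem{SWR} D.~S.~Shetler, M.~A.~Wurtz, and S.~P.~Radziszowski, On some multicolor Ramsey numbers involving $K_3+e$ and $K_4-e$, arXiv:1201.0554 (2012).

\end{thebibliography}

\end{document}
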